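# Level ordering and the mass trajectory of boson–fermion bound states in two dimensional QCD

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the bound states of a scalar quark and a spinor antiquark in two dimensional QCD at large $N_c$. For all admissible quark masses, we prove that their levels alternate strictly with those of the 't Hooft mesons, and that they obey a Bohr–Sommerfeld rule with an $O(1/n)$ error that is uniform in the masses. We obtain the mass trajectory through order $n^{-3/2}$, where an alternating term proportional to the fermion mass appears. The splitting between the meson and boson–fermion trajectories tends to an explicit function of the scalar mass alone.

## 1. Introduction

A confining gauge theory with both scalar and spinor matter has composite fermions as well as composite bosons, and it is natural to ask how the two spectra are related. In two dimensions at large $N_c$ the question can be posed exactly, since each kind of bound state obeys an integral equation. These equations were found by 't Hooft for two spinors [1], by Bardeen and Pearson and by Shei and Tsao for two scalars [2], and by Aoki for the mixed case [3].

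The first two are well understood. The logarithmic correction and the intercept of the meson trajectory were obtained in [4], and systematic expansions for both equations have come from Baxter's equation [5,6,7]. Much less is known in the mixed case. Aoki found the leading behavior $\mu_n^2\simeq\pi^2n$ from approximate wave functions, and later work added heavy quark estimates and numerical spectra [8,9]. We know of no determination of the corrections to this trajectory, and of no ordering theorem for the excited levels.

In this note we obtain both, with proofs. The starting observation is that the boson–fermion and 't Hooft equations are the same boundary value problem for a harmonic function, except that a scalar imposes a Neumann condition where a spinor imposes a Dirichlet condition. The use of harmonic functions for the 't Hooft equation goes back to Hildebrandt and Lewy [10]. We also borrow two tools from the theory of water waves: comparison with a vertical strip [11] and the Wiener–Hopf method [12]. Phase shifts of the type (1.6) below are familiar from half-line problems [13].

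In its Hermitean form, the equation of [3] is

$$
\mu^2\varphi(x)=\Big(\frac{\alpha_b}{x}+\frac{\alpha_f}{1-x}\Big)\varphi(x)-{\rm P}\!\!\int_0^1\!\frac{dy}{(y-x)^2}\,\frac{x+y}{2\sqrt{xy}}\,\varphi(y)\equiv(H\varphi)(x).\tag{1.1}
$$

Squared masses are in units of $g^2N_c/\pi$, and $\alpha_a=m_a^2-1$ for $a=b,f$. We work throughout the admissible range $\alpha_b\ge0$, $\alpha_f\ge-1$ [8]. The quadratic form is [8]

$$
(\varphi,H\varphi)=\frac12\iint\frac{x+y}{2\sqrt{xy}}\,\frac{(\varphi(x)-\varphi(y))^2}{(x-y)^2}\,dx\,dy+\int\Big(\frac{\alpha_b}{x}+\frac{\alpha_f+x^{-1/2}}{1-x}\Big)\varphi^2dx .\tag{1.2}
$$

We define $H$ by closing this positive form on $C_c^\infty(0,1)$, and denote its min–max values by $\mu_0^2\le\mu_1^2\le\dots$. The 't Hooft equation is (1.1) without the factor $(x+y)/2\sqrt{xy}$. Its levels, for the same two quark masses, are denoted by $M_n^2$.

The levels are continuous in $\alpha_f$. For $\alpha_f>-1$ this holds because the form dominates $(1+\alpha_f)\int\varphi^2/(1-x)$. At $\alpha_f=-1$ it holds because min–max values are monotone and upper semicontinuous in $\alpha_f$.

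For $E>0$, let

$$
q(z)=\frac1\pi\Big(E-\frac{\alpha_b}{z}-\frac{\alpha_f}{1-z}\Big)=\frac E\pi\,\frac{(z-x_-)(z-x_+)}{z(z-1)},\qquad x_-\le x_+ .\tag{1.3}
$$

The classical action between the turning points is

$$
L(E)={\rm P}\!\!\int_{x_-}^{x_+}\!q\,dx=\frac1\pi\Big[E(x_+-x_-)-\alpha_b\log\frac{x_+}{x_-}-\alpha_f\log\Big|\frac{1-x_-}{1-x_+}\Big|\Big],\tag{1.4}
$$

where a term with $\alpha_a=0$ is omitted. Since $dL/dE=(x_+-x_-)/\pi$, the action increases from $0$ to $\infty$ on a half-line $E\ge E_0$. For $\alpha_f\ge0$, $E_0=(\sqrt{\alpha_b}+\sqrt{\alpha_f})^2$. For $\alpha_f<0$ we have $x_+>1$ and $L\to-\infty$ as $E\to0$, so that $E_0>0$.

Set $h=\max(0,-\alpha_f)$. For $\kappa>0$ define

$$
r_a=\frac{\kappa+\tanh\alpha_a\kappa}{1+\kappa\tanh\alpha_a\kappa},\qquad
\rho_b=\kappa(1+r_b),\qquad
\rho_f=\begin{cases}\kappa(1+1/r_f),&\alpha_f\ge0,\\[2pt] (1+\kappa)e^{-\kappa h}\big(\cosh\kappa h-\frac{\sinh\kappa h}{\kappa}\big),&\alpha_f<0.\end{cases}\tag{1.5}
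$$

We extend the positive functions $\rho_a$ evenly in $\kappa$, and define the phases

$$
\vartheta_a=\frac1\pi\int_0^1\frac{d\kappa}{1-\kappa^2}\,\log\frac{\rho_a(1/\kappa)}{\rho_a(\kappa)} .\tag{1.6}
$$

Our results are the following.

**(A)** *For all masses and every $n\ge0$,*

$$
\pi n<L(\mu_n^2)<L(M_n^2)<\pi(n+1).\tag{1.7}
$$

*Hence the boson–fermion spectrum is discrete and simple, and $\mu_0<M_0<\mu_1<M_1<\cdots$.*

**(B)** *There is a constant $C$, independent of $n$ and of both masses, such that*

$$
\Big|\frac{L(\mu_n^2)+\vartheta_b+\vartheta_f}{\pi}-(n+1)\Big|\le\frac{C}{n+1}.\tag{1.8}
$$

*If $\alpha_f\ge0$ and $n\ge1$, the right hand side may be replaced by $1/(6n)$.*

**(C)** *Let $A=\alpha_b+\alpha_f$ and $c=\pi^2-\pi(\vartheta_b+\vartheta_f)+\sum_a\alpha_a(1-\log|\alpha_a|)$. At fixed masses,*

$$
\mu_n^2=\pi^2n+A\log(\pi^2n)+c+\frac{A^2\log(\pi^2n)+Ac-2\alpha_b\alpha_f}{\pi^2n}-\frac{(-1)^n\,m_f}{\pi\,n^{3/2}}+O\Big(\frac{\log^2n}{n^2}\Big).\tag{1.9}
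$$

**(D)** *At fixed masses,*

$$
M_n^2-\mu_n^2=\Delta(\alpha_b)+O(1/n),\qquad \Delta(\alpha_b)=\int_0^\infty\frac{\log r_b(\kappa)}{\kappa^2-1}\,d\kappa .\tag{1.10}
$$

*The function $\Delta$ decreases strictly from $\Delta(0)=\pi^2/4$ to $\Delta(\infty)=0$.*

We begin with the boundary value problem. Put $x=u^2$, $y=v^2$. Then

$$
\frac{x+y}{2\sqrt{xy}}\,\frac{dy}{(x-y)^2}=\frac1{2u}\Big[\frac1{(u-v)^2}+\frac1{(u+v)^2}\Big]dv .\tag{1.11}
$$

The interaction in (1.1) is therefore $\pi/2u$ times the operator $|i\partial_u|$, acting on the even function $\varphi(u^2)$ extended by zero outside $(-1,1)$. The form of $|i\partial_u|$ is the Dirichlet integral of the Poisson extension. We restrict this extension to the first quadrant and set $z=u^2$. Conformal invariance of the Dirichlet integral gives

$$
(\varphi,(H-E)\varphi)=\pi\min_U Q(U),\qquad Q(U)=\int_{{\rm Im}\,z>0}|\nabla U|^2-\int_0^1q\,U^2dx .\tag{1.12}
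$$

Here $U=\varphi$ on $(0,1)$ and $U=0$ on $(1,\infty)$, while $U$ is free on $(-\infty,0)$. The minimizer is harmonic and obeys a Neumann condition on $(-\infty,0)$. For the 't Hooft equation, (1.12) holds with $U=0$ on both rays.

By (1.2), the form dominates $\frac12\int\varphi^2x^{-1/2}dx$. The minimizer in the open half-plane thus depends continuously on $\varphi$ in the form norm. Lower bounds obtained from (1.12) for smooth $\varphi$ consequently extend to the whole form domain, by Fatou's lemma.

Next we use the action as a coordinate,

$$
w=s+it=\int_{x_-}^zq(z')\,dz' .
$$

Take $L>0$; the value $L=0$ is also allowed if $\alpha_f<0$. The image of the upper half $z$-plane is the half-plane $t>0$, modified as follows.

- If $\alpha_b>0$, a channel $-\alpha_b<t<0$, $s\in\mathbb R$, is attached along $s<0$. Its *lid* $t=0$, $s>0$ is the image of $(0,x_-)$, and its *floor* $t=-\alpha_b$ is the image of $(-\infty,0)$. If $\alpha_b=0$, there is no channel and the floor is the ray $t=0$, $s<0$.
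- If $\alpha_f\ge0$, the same construction with depth $\alpha_f$ is made along $s>L$, on a separate sheet. The lid is the image of $(x_+,1)$, and the floor is the image of $(1,\infty)$.
- If $\alpha_f<0$, the half-plane is instead slit along $t=h$, $s\ge L$. The two lips of the slit form the image of $(1,\infty)$.

To verify this, apply the Schwarz–Christoffel formula to the polygon just described. The derivative of its map has simple zeros at the corners of angle $2\pi$. It has simple poles at the channel ends, with residues fixed by the widths, and it tends to a positive constant at infinity. It is therefore (1.3) for some $E$, and $E$ is determined by $L$.

The part of $(0,1)$ where $q>0$ is mapped to a *surface* lying on $t=0$. This is the segment $0<s<L$ if $\alpha_f\ge0$, and the ray $s>0$ if $\alpha_f<0$. Since $|q|\,dx=|ds|$,

$$
Q(U)=\int|\nabla U|^2\,ds\,dt-\int_{\rm surface}U^2ds+\int_{\rm lids}U^2ds .\tag{1.13}
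$$

We can now prove (A). Let $S$ be the half-strip $0<s<L$, $t>0$.

For the upper bound, choose $E$ with $L=\pi(n+1)$. Consider the functions $e^{-j\pi t/L}\sin(j\pi s/L)$ on $S$, for $j=1,\dots,n+1$, extended by zero. They are admissible for both equations, and $Q\le0$ on their span. No nonzero element of the span is the minimizer in (1.12), since it vanishes on an open set. Thus $H-E$ is strictly negative on an $(n+1)$-dimensional space. This gives $\mu_n^2<E$, and likewise $M_n^2<E$.

For the lower bound, choose $E$ with $L=\pi n$. Let $c_j$ be the coefficients of $U(s,0)$ in the orthonormal cosine basis of $(0,L)$. The contribution of $S$ to $Q$ is at least $\sum_j(j\pi/L-1)c_j^2$. This is nonnegative under the $n$ conditions $c_0=\dots=c_{n-1}=0$.

Outside $S$, a negative term occurs only if $\alpha_f<0$, and then only under the slit. There $U(s,h)=0$, so

$$
U(s,0)^2\le h\int_0^h(\partial_tU)^2dt\le\int_0^h(\partial_tU)^2dt .
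$$

Under the $n$ conditions we therefore have

$$
Q(U)\ge\int_{s<0,\ t>0}|\nabla U|^2 .\tag{1.14}
$$

It follows that $\mu_n^2\ge E$, so the spectrum is discrete. If $\mu_n^2=E$, some nonzero combination of the first $n+1$ eigenfunctions obeys the $n$ conditions and has $Q\le0$. By (1.14) its harmonic extension is constant, hence zero, which is impossible. In the remaining case $n=0$, $\alpha_f\ge0$, we have $q\le0$ at $E_0$, and (1.12) gives $\mu_0^2>E_0$ directly.

Finally, the 't Hooft form exceeds (1.2) by

$$
\int_0^1\!\!\int_0^1\frac{2\,\varphi(u^2)\varphi(v^2)}{(u+v)^2}\,du\,dv=2\int_0^\infty p\,\Big(\int_0^1e^{-pu}\varphi(u^2)\,du\Big)^2dp .
$$

This is positive for $\varphi\neq0$. Hence $\mu_n<M_n$, and (A) is proved.

To locate a level within its interval, we derive an exact equation for it. Assume for now that $\alpha_f>-1$. Let $U$ be the harmonic extension of a real eigenfunction, with $E=\mu_n^2$ and $L=L(\mu_n^2)$. By (1.13), $(\partial_t+1)U=0$ on the surface and on the lids.

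We need the following facts about the behavior of $U$.

- $U$ is a Poisson integral in $\sqrt z$. Its $k$-th derivatives are therefore $O(|w|^{-1/2-k})$ as $z\to\infty$, and $U=O(|w|^{-3/2})$ at bounded distance from the Dirichlet boundary.
- $U$ decays exponentially under the lids and under the slit, because the transverse operators there are strictly positive. For the slit this uses $h<1$.
- At distance $d$ from a corner, $\nabla U=O(d^{-1/2})$. If $\alpha_a\ne0$, this holds because $U$ is smooth in $z$ at the turning point. If $\alpha_a=0$, it is the standard bound at a junction of boundary conditions [14].

For $\sigma>0$, define $g_b(\sigma)=(\partial_t+1)U(-\sigma,0)$. If $\alpha_f\ge0$, define $g_f(\sigma)=(\partial_t+1)U(L+\sigma,0)$. If $\alpha_f<0$, let $g_f(\sigma)$ be the jump of $\partial_tU$ upward across the slit at $s=L+\sigma$. Let $G_a(p)$ be the Laplace transform of $g_a$.

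Write $\tilde U(\kappa,t)=\int e^{-i\kappa s}U(s,t)\,ds$. Solving $\partial_t^2\tilde U=\kappa^2\tilde U$ in $t>0$ with these sources gives

$$
\begin{aligned}
(1-|\kappa|)\,\tilde U(\kappa,0)&=G_b(-i\kappa)+e^{-|\kappa|h}e^{-i\kappa L}G_f(i\kappa),\\
(1-|\kappa|)\,\tilde U(\kappa,h)&=e^{-|\kappa|h}\Big[G_b(-i\kappa)+\Big(\cosh\kappa h-\frac{\sinh\kappa h}{\kappa}\Big)e^{-i\kappa L}G_f(i\kappa)\Big].
\end{aligned}\tag{1.15}
$$

Let $U_a(s)$ be the value of $U$ along the top of channel $a$. The Neumann and Dirichlet conditions on the floors give, respectively,

$$
\tilde U_b=\frac{G_b(-i\kappa)}{1+\kappa\tanh\alpha_b\kappa},\qquad
\tilde U_f=\frac{e^{-i\kappa L}G_f(i\kappa)}{1+\kappa\coth\alpha_f\kappa}.\tag{1.16}
$$

For $\alpha_b=0$ we set $U_b(s)=g_b(-s)$ on $s<0$ and $U_b=0$ on $s>0$. For $\alpha_f\le0$ we set $U_f=0$.

In all cases, $U_b(s)-U(s,0)$ vanishes for $s<0$, and $U_f(s)-U(s,h)$ vanishes for $s>L$. Let $J_b$ and $J_f$ be the Laplace transforms of these two differences, in the variables $s$ and $L-s$ respectively. Combining (1.15) and (1.16), we find

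$$
(\kappa^2-1)J_a(i\kappa)=\rho_a(\kappa)\,G_a(-i\kappa)+(1+|\kappa|)e^{-|\kappa|h}e^{-i\kappa L}\,G_{\bar a}(i\kappa).\tag{1.17}
$$

Here $\bar a$ denotes the other constituent, and $\rho_a$ are exactly the functions (1.5).

By the estimates above, all four Laplace transforms are continuous on ${\rm Re}\,p\ge0$, $p\ne0$, and bounded for $|p|\ge1$. Near $p=0$, $G_f$ and $J_b$ are bounded, while $G_b$ and $J_f$ are $O(|p|^{-1/2})$. Since $\tilde U(\kappa,0)$ is continuous at $\kappa=1$, (1.15) also requires

$$
G_b(-i)+e^{-h}e^{-iL}G_f(i)=0 .\tag{1.18}
$$

We factorize $\rho_a(\kappa)=\Phi_a(i\kappa)\Phi_a(-i\kappa)$, where

$$
\Phi_a(p)=\exp\Big[\frac1\pi\int_0^\infty\frac{p\,\log\rho_a(\kappa)}{p^2+\kappa^2}\,d\kappa\Big],\qquad{\rm Re}\,p>0 .\tag{1.19}
$$

Since $\log|\Phi_a|$ is the Poisson integral of $\frac12\log\rho_a$, bounds on $\rho_a$ pass to $\Phi_a$. In particular, $|\Phi_f|$ is comparable to $|1+p|^{1/2}$. Likewise $|\Phi_b|$ is comparable to $|p|^{1/2}$ if $\alpha_b>0$, and to $|p(1+p)|^{1/2}$ if $\alpha_b=0$. The boundary values at $p=i$ are

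$$
\Phi_b(i)=\sqrt2\,e^{i\vartheta_b},\qquad\Phi_f(i)=\sqrt2\,e^{-h}e^{i\vartheta_f}.
$$

Set $F_a=\Phi_aG_a$ and

$$
\omega(k)=\frac{(k\cos kh-\sin kh)\,e^{-kL}}{\pi\,\Phi_b(k)\Phi_f(k)} .\tag{1.20}
$$

Divide (1.17) by $\Phi_a(i\kappa)$, and call the resulting last term $X_a(\kappa)$. It continues into the two lower quadrants, with $|\kappa|=\pm\kappa$. Its jump at $\kappa=-ik$, right minus left, is $-2\pi i\,\omega(k)F_{\bar a}(k)$. The function

$$
Y_a(\kappa)=-\int_0^\infty\frac{\omega(k)F_{\bar a}(k)}{k-i\kappa}\,dk
$$

has the same jump. Hence, in the identity

$$
F_a(-i\kappa)+Y_a(\kappa)=\frac{(\kappa^2-1)J_a(i\kappa)}{\Phi_a(i\kappa)}-\big[X_a(\kappa)-Y_a(\kappa)\big],
$$

the left side is analytic in the upper half-plane and the right side in the lower one.

Both sides are $O(|\kappa|^{-1/2})$ at the origin and polynomially bounded at infinity, so together they define a polynomial. Since $G_a(p)\to0$ as $p\to+\infty$, this polynomial is $o(\kappa)$ along the positive imaginary axis. It is therefore a real constant $C_a$, and

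$$
F_a(p)=C_a+\int_0^\infty\frac{\omega(k)F_{\bar a}(k)}{p+k}\,dk .\tag{1.21}
$$

Let $\eta=\pi\sup|\omega|$ and $W=\int_0^\infty|\omega|\,dk$. By Hilbert's inequality, the kernel $1/(k+k')$ has norm $\pi$ on $L^2(0,\infty)$. If $\eta<1$, the equations

$$
F_\pm(p)=1\pm\int_0^\infty\frac{\omega(k)F_\pm(k)}{p+k}\,dk\tag{1.22}
$$

therefore have unique solutions with $|\omega|^{1/2}F_\pm\in L^2$, given by their Neumann series. The Schwarz inequality gives

$$
|F_\pm(i)-1|\le\frac{W}{1-\eta}.\tag{1.23}
$$

By uniqueness, $F_b\pm F_f=(C_b\pm C_f)F_\pm$. The constants cannot both vanish, since $U$ would then vanish by (1.15).

Suppose that $\eta<1$ and that the bound (1.23) is at most $1/4$. Condition (1.18) reads

$$
F_b(-i)=-e^{-i\Lambda}F_f(i),\qquad\Lambda=L+\vartheta_b+\vartheta_f .
$$

Its modulus gives $(C_b^2-C_f^2)\,{\rm Re}\,[F_+(i)\overline{F_-(i)}]=0$. The real part is positive, so $C_f=\varepsilon C_b$ with $\varepsilon=\pm1$. Its phase then gives

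$$
\Lambda-2\arg F_\varepsilon(i)=\pi N,\qquad N\in\mathbb Z,\qquad\varepsilon=(-1)^{N+1},\tag{1.24}
$$

with $|2\arg F_\varepsilon(i)|<0.51$. It remains to verify the supposition and to identify $N$.

First let $\alpha_f\ge0$. Each $r_a(\kappa)$ lies between $\kappa$ and $1$. Using $\int_0^1\log(1/\kappa)\,d\kappa/(1-\kappa^2)=\pi^2/8$ in (1.6), we obtain

$$
\frac\pi4\le\vartheta_b\le\frac{3\pi}8,\qquad\frac\pi8\le\vartheta_f\le\frac\pi4 .\tag{1.25}
$$

The same property gives $\rho_b\rho_f\ge2\kappa^2$, so $\Phi_b(k)\Phi_f(k)\ge\sqrt2\,k$. Thus $0<\pi\omega\le e^{-kL}/\sqrt2$, and

$$
\eta\le\frac1{\sqrt2},\qquad\frac W{1-\eta}\le\frac1{(\sqrt2-1)\pi L}.\tag{1.26}
$$

For $n\ge1$, (A) gives $L>\pi$, so the last quantity is below $1/4$. By (A) and (1.25), $\Lambda$ lies between $\pi n+3\pi/8$ and $\pi(n+1)+5\pi/8$. This forces $N=n+1$.

Now let $-1<\alpha_f<0$. Write $\rho_f=(1+\kappa)\chi$, where

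$$
2\chi=1-\frac1\kappa+\Big(1+\frac1\kappa\Big)e^{-2\kappa h}.
$$

Since $\sinh\kappa h\le\kappa h\cosh\kappa h$, we have $\chi\ge(1-h)/2$. Moreover $\chi$ decreases with $h$. At $h=1$ it is positive, behaves as $\kappa^2/3$ at the origin, and tends to $1/2$ at infinity. Hence $\chi\ge c_1^2\kappa^2/(1+\kappa^2)$ for an absolute constant $c_1>0$. It follows that

$$
\Phi_f(k)\ge\max\Big(\sqrt{\frac{1-h}2},\ \frac{c_1k}{1+k}\Big),\qquad\Phi_b(k)\ge\sqrt k .
$$

Together with $|k\cos kh-\sin kh|\le(1-h)k+k^3/3$, this gives

$$
|\omega(k)|\le C_1\sqrt k\,(1+k)^2e^{-kL},\tag{1.27}
$$

with an absolute constant $C_1$. Consequently $\eta=O(L^{-1/2})$ and $W=O(L^{-3/2})$ uniformly in the masses, and (1.24) holds for all $n$ beyond an absolute $n_0$.

For such $n$, $\Lambda$ is continuous in $\alpha_f\in(-1,0]$ and stays within $0.51$ of $\pi\mathbb Z$. So $N$ keeps its value $n+1$ from $\alpha_f=0$. The case $\alpha_f=-1$ follows from the continuity of the levels, since (1.27) dominates the Neumann series.

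We have thus established the exact quantization condition

$$
L(\mu_n^2)+\vartheta_b+\vartheta_f-2\arg F_{(-1)^n}(i)=\pi(n+1).\tag{1.28}
$$

It holds for $n\ge1$ if $\alpha_f\ge0$, and for $n\ge n_0$ in general.

Statement (B) now follows from (1.23), (1.26) and (1.27). The finitely many remaining values of $n$ are covered by (A), because the phases are bounded: we have (1.25), and $\vartheta_f$ is continuous on $-1\le\alpha_f\le0$. For the explicit constant, use $\arcsin x\le1.02\,x$ for $0\le x\le1/4$, together with $L>\pi n$. The error is then at most

$$
\frac{2.04}{(\sqrt2-1)\pi^3n}<\frac1{6n}.
$$

The order $1/n$ in (B) cannot be improved. For $\alpha_f\ge0$ we have $F_+(k)\ge1$, so $-{\rm Im}\,F_+(i)\ge\int\omega\,dk/(1+k^2)$. As both masses grow, $\rho_a\to2\kappa$ and $\omega\to e^{-kL}/2\pi$. For even $n$, the error in this limit is therefore at least a constant times $1/n$.

We turn to the higher mass states at fixed quark masses. The bound (1.27) now holds for $\alpha_f\ge0$ as well, because $\rho_f$ is bounded below. As $\kappa\to0$, we have $\rho_b=\kappa(1+O(\kappa))$. For $m_f>0$, we also have $\rho_f=m_f^{-2}+O(\kappa)$ if $\alpha_f\ge0$, and $\rho_f=m_f^2+O(\kappa)$ if $\alpha_f<0$. In the second case $1-h=m_f^2$. In both cases, (1.19) and (1.20) give

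$$
\omega(k)=\frac{m_f}\pi\sqrt k\,e^{-kL}\big[1+O(k\log k)\big],\qquad k\to0 .\tag{1.29}
$$

For $m_f=0$, the bounds leading to (1.27) give $\omega=O(k^{3/2}e^{-kL})$ instead.

We keep the terms of first and second order in $\omega$ in the Neumann series for $F_\varepsilon(i)$. The remainder is at most $W\eta^2/(1-\eta)=O(L^{-5/2})$. The integrals needed are

$$
\int_0^\infty\sqrt k\,e^{-kL}dk=\frac{\sqrt\pi}{2L^{3/2}},\qquad
\int_0^\infty\!\!\int_0^\infty\frac{\sqrt{kk'}\,e^{-(k+k')L}}{k+k'}\,dk\,dk'=\frac\pi{8L^2}.
$$

They give ${\rm Re}\,F_\varepsilon(i)=1+O(L^{-5/2})$ and

$$
{\rm Im}\,F_\varepsilon(i)=-\frac{\varepsilon\,m_f}{2\sqrt\pi\,L^{3/2}}-\frac{m_f^2}{8\pi L^2}+O(L^{-5/2}\log L).
$$

Condition (1.28) becomes

$$
L=\pi(n+1)-\vartheta_b-\vartheta_f-\frac{(-1)^nm_f}{\sqrt\pi\,L^{3/2}}-\frac{m_f^2}{4\pi L^2}+O(n^{-5/2}\log n).\tag{1.30}
$$

Since $x_+x_-=\alpha_b/E$ and $(1-x_+)(1-x_-)=\alpha_f/E$, the action (1.4) has the expansion

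$$
\pi L(E)=E-\sum_a\alpha_a\Big(1+\log\frac E{|\alpha_a|}\Big)+\frac{2\alpha_b\alpha_f}E+O(E^{-2}).
$$

We insert this in (1.30) and solve for $E$ by iteration, using $L=\pi n+O(1)$. The result is (1.9), which proves (C). For example, at $\alpha_b=\alpha_f=0$ we have $\vartheta_b=3\pi/8$ and $\vartheta_f=\pi/8$, so

$$
\mu_n^2=\pi^2\Big(n+\frac12\Big)-\frac{(-1)^n}{\pi n^{3/2}}+O(n^{-2}).
$$

For (D), we repeat the derivation with a Dirichlet floor on the left. This replaces $\tanh$ by $\coth$ in the first formula of (1.16). Hence $\rho_b$ is replaced by $\rho_b'=\kappa(1+1/r_b)=\rho_b/r_b$, whose phase $\vartheta_b'$ lies in $[\pi/8,\pi/4]$. The field $U$ now decays faster at infinity, and (1.27) still holds because $\rho_b'\ge\kappa$. For $\alpha_f\ge0$ the sum of the phases lies in $[\pi/4,\pi/2]$, so $N=n+1$ as before. Continuity extends this to $\alpha_f<0$. Therefore

$$
L(M_n^2)-L(\mu_n^2)=\vartheta_b-\vartheta_b'+O(n^{-3/2}).
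$$

Since $dL/dE=1/\pi+O(1/E)$ and $\pi(\vartheta_b-\vartheta_b')=\Delta(\alpha_b)$, we obtain (1.10).

As $\alpha_b$ increases, $r_b(\kappa)$ moves monotonically from $\kappa$ to $1$. The integrand in (1.10) thus decreases strictly from $\log\kappa/(\kappa^2-1)$ to zero, which completes the proof of (D).

The meson case provides a check. At $\alpha_b=\alpha_f=0$ it has $\omega\simeq ke^{-kL}/\pi$ at small $k$. Then (1.28) gives the intercept $3\pi^2/4$ and the alternating term $-2(-1)^n/(\pi^2n^2)$ in $M_n^2$, both in agreement with [5].

These results give a definite picture of how the statistics of a constituent enters the spectrum. Replacing a spinor quark by a scalar of the same mass lowers every level, but never as far as the meson level beneath it. High in the spectrum the shift in mass squared becomes a constant that does not depend on the other constituent. The half-integer power in (1.9) comes from the meeting of the Neumann and Dirichlet boundaries at $z=\infty$, and its coefficient vanishes in the chiral limit. No massless composite fermion appears in that limit, in accord with [3,8]: the potential in (1.2) is at least $1/(\sqrt x+x)$, so $\mu_0^2\ge1/2$ for all admissible masses. Our statements concern the planar equation with gauge interactions only. It would be interesting to know whether the alternation of fermionic and bosonic levels survives Yukawa couplings or $1/N_c$ corrections.
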